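# Sharp $\mathbb A^1$-connectivity over a base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouis and Kundu proved that, over a qcqs scheme of valuative dimension $d$, motivic localisation lowers the connectivity of Nisnevich stalks by at most $d$. We prove this bound, under a weaker hypothesis, on Zariski stalks and on semilocal schemes. We then show that the bound is attained over every finite-dimensional noetherian scheme. In particular, Morel's $\mathbb A^1$-connectivity conjecture is false in dimension one, for example over $\mathbb Z$ and over every discrete valuation ring.

## 1. Results

A *space* over $S$ is a Nisnevich sheaf of anima on the category $\mathrm{Sm}_S$ of smooth, finitely presented $S$-schemes. It is *$n$-connective* if its Nisnevich stalks are. We write $L_{\rm mot}$ for motivic localisation, both of spaces and of sheaves of spectra.

### Previous results

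- Over a field, $L_{\rm mot}$ preserves connectivity (Morel [Mo1, Mo2]). Morel conjectured the stable version over regular bases [Mo1, Conjecture 2].
- Ayoub [Ay] disproved the conjecture. His example lives on a normal surface, so it needs dimension at least two.
- Over a noetherian base of dimension $d$, stable connectivity of Nisnevich stalks drops by at most $d$. This is due to Schmidt–Strunk [SS] and Deshmukh–Hogadi–Kulkarni–Yadav [DHKY] in special cases, and to Druzhinin [Dr] in general.
- Druzhinin–Kolderup–Østvær [DKØ2] extended this bound to semilocal schemes, for $\mathbb P^1$-suspension spectra over a separated noetherian base. Their proof uses framed transfers.
- Bouis–Kundu [BK, Theorem 1.2] proved the unstable theorem: if $S$ is qcqs of valuative dimension $d$ and $E$ is $n$-connective, then the Nisnevich stalks of $L_{\rm mot}E$ are $(n-d)$-connective.

To my knowledge, it was not known whether the shift $d$ is optimal in general, or whether any shift is needed when $d=1$. The counterexamples over positive-dimensional bases in [DKØ1, DKØ2] concern other statements, such as Voevodsky's strict invariance theorem and the exactness of Cousin complexes.

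### New results

Let $S$ be qcqs of valuative dimension $d<\infty$. For $t\in S$ put $\delta(t)=\dim_v\overline{\{t\}}\in[0,d]$. For $r\in\mathbb Z$, consider the following condition on a presheaf $E$.

> $(\mathrm C_r)$ For every $T\in \mathrm{Sm}_S$ and every $x\in T$ over $t\in S$, the anima $E(T^h_x)$ is $(r+\delta(t)-\dim\mathcal O_{T_t,x})$-connective.

Every $n$-connective space satisfies $(\mathrm C_{n-d})$.

A *smooth semilocal $S$-scheme* is the semilocalisation, at finitely many points, of an affine $X\in\mathrm{Sm}_S$ that maps into a separated open subscheme of $S$. The last condition is no restriction for local schemes, or when $S$ is separated.

**Theorem A.** *Let $E$ be a space satisfying $(\mathrm C_r)$. Let $U$ be a smooth semilocal $S$-scheme whose closed points lie over the points $s_j\in S$, and put $c=\min_j\delta(s_j)$.*

1. *The anima $(L_{\rm mot}E)(U)$ is $(r+c)$-connective.*
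2. *If $E$ is pointed, then $[\Sigma^i\mathbb G_m^{\wedge j}\wedge U_+,\Sigma^\infty E]_{\mathrm{SH}(S)}=0$ for all $i<r+c$ and all $j\in\mathbb Z$.*

*In particular, if $E$ is $n$-connective, then $(L_{\rm mot}E)(U)$ is $(n-d)$-connective.*

Henselian stalks are filtered colimits of such values. So (1) implies the theorem of [BK], and strengthens it to the vanishing of the *Zariski* homotopy sheaves. Part (2) recovers the connectivity theorem of [DKØ2] and removes its noetherian hypothesis.

The second theorem is the matching lower bound. We write $\mathbb Z[Y]$ for the free abelian Nisnevich sheaf on $Y$.

**Theorem B.** *Let $S$ be any noetherian scheme, and let $s\in S$ satisfy $\dim\mathcal O_{S,s}=d\ge1$. There is $Y\in\mathrm{Sm}_S$ for which the following Nisnevich sheaves are nontrivial:*

1. *$\pi_{-d}L_{\rm mot}\mathbb Z[Y]$, where $\mathbb Z[Y]$ is viewed as a sheaf of spectra;*
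2. *$\pi_{n-d}L_{\rm mot}K(\mathbb Z[Y],n)$, for every $n>d$.*

**Corollary C.** *Let $S$ be a nonempty noetherian scheme of finite dimension, and let $n\ge1$. The largest integer $c$ such that $L_{\rm mot}$ takes all $n$-connective spaces to $c$-connective spaces is*
$$c=\max(n-\dim S,\,1).$$
*For sheaves of spectra, the maximal loss of connectivity is exactly $\dim S$. Thus Morel's stable connectivity property holds over $S$ if and only if $\dim S=0$.*

We make no claim of optimality for non-noetherian bases.

## 2. Conventions

An anima $K$ is $c$-connective if every map $S^i\to K$ with $-1\le i<c$ extends to the disc. For $c=0$ this means that $K$ is nonempty, and for $c<0$ it is no condition. If $K$ is $c$-connective, its path spaces are $(c-1)$-connective, and the anima of nullhomotopies of any map $S^i\to K$ is $(c-i-1)$-connective.

Presheaves are extended by filtered colimits to cofiltered limits of smooth schemes with affine transition maps. An abelian sheaf is *strictly $\mathbb A^1$-invariant* if its Nisnevich cohomology is $\mathbb A^1$-invariant. We use three standard facts.

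- **(F1)** One has $L_{\rm mot}=\operatorname{colim}_p(L_{\rm Nis}\mathrm{Sing})^p$, where $\mathrm{Sing}\,E=|E(-\times\Delta^\bullet)|$. This functor preserves $1$-connectivity and commutes with base change to a strict henselisation. See [MV], [BK, 2.5 and 3.10] and [SS, §1].
- **(F2)** If $K_\bullet$ is a simplicial anima and $K_p$ is $(c-p)$-connective for all $p$, then $|K_\bullet|$ is $c$-connective [ER, Lemma 2.4].
- **(F3)** On qcqs schemes, Nisnevich descent is equivalent to Nisnevich excision, and Nisnevich covers have finitely presented splitting sequences [BH, Appendix A].

A subset of a qcqs scheme is *pro-open* if it is an intersection of quasi-compact opens. Equivalently, it is quasi-compact and stable under generisation. "By compactness" refers to the constructible topology. For example, an open or constructible set that contains a filtered intersection of quasi-compact opens contains one of them.

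## 3. Proof of Theorem A

We show that a homotopy class of low degree is supported on a closed subset that is small even at infinity. Such a subset can be moved without henselising.

### 3.1. A dimension function

Let $y$ be a point of an $S$-scheme, lying over $t\in S$, with $\kappa(y)/\kappa(t)$ of finite transcendence degree. Define $\delta(y)$ as the supremum of the ranks of the valuation rings $V$ of $\kappa(y)$ for which $y\to S$ extends to $\operatorname{Spec}V$. For $y=t$, this is the definition of $\dim_v\overline{\{t\}}$. Weighting connectivity by dimension is inspired by [BD] and [BK].

**Lemma 3.1.**
(a) *One has $\delta(y)=\delta(t)+\operatorname{trdeg}(\kappa(y)/\kappa(t))$.*
(b) *If $y'\ne y$ is a specialisation of $y$, then $\delta(y')<\delta(y)$.*

*Proof.* Valuations extend to larger fields without loss of rank, and ranks add under composition of valuations.

In (a), the inequality $\le$ is Abhyankar's inequality for ranks. For $\ge$, take a valuation of $\kappa(y)$ that is trivial on $\kappa(t)$ and whose rank is the transcendence degree. Compose it with an extension to its residue field of a valuation realising $\delta(t)$.

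For (b), take a valuation ring of $\kappa(y)$ dominating the local ring of $\overline{\{y\}}$ at $y'$. It has positive rank. Compose it with an extension of a valuation realising $\delta(y')$. ∎

If $T$ has relative dimension $m$ at $x$, the bound in $(\mathrm C_r)$ therefore equals $r+\delta(x)-m$.

### 3.2. Sections near a pro-open subset

The next lemma is a variant with supports of [CM, Theorem 3.30].

**Lemma 3.2.** *Let $W$ be qcqs and let $\Sigma\subset W$ be pro-open. Let $\rho:\Sigma\to\mathbb Z_{\ge0}$ be bounded and strictly decreasing under proper specialisation. Let $F$ be a sheaf of anima on the small Nisnevich site of $W$. Suppose that $F(V_v^h)$ is $\rho(w)$-connective whenever $V\to W$ is étale and $v$ lies over $w\in\Sigma$. Then $F$ has a section over a quasi-compact open neighbourhood of $\Sigma$.*

*Proof.* We use induction on $\max\rho$, starting from the trivial case $\Sigma=\emptyset$.

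Each $w\in\Sigma$ has an affine Nisnevich neighbourhood on which $F$ has a section. This neighbourhood splits over a constructible locally closed subscheme containing $w$. By compactness, after shrinking $W$ around $\Sigma$, there is an affine Nisnevich cover $V\to W$ with $F(V)\neq\emptyset$.

A splitting sequence gives quasi-compact opens $\emptyset=W_0\subset\dots\subset W_l=W$ and $V_i\subset V\times_WW_i$ such that $V_i\to W_i$ is an isomorphism over $Z_i=(W_i\setminus W_{i-1})_{\rm red}$. We also regard $Z_i$ as a closed subset of $V_i$.

Suppose that we have $a\in F(W')$ for a quasi-compact open $W'$ with $\Sigma\cap W_{i-1}\subset W'\subset W_{i-1}$. Choose $b\in F(V_i)$. Let $\Sigma'$ be the set of points of $V_i\setminus Z_i$ that specialise to a point of $\Sigma\cap Z_i$. It is pro-open, it lies over $\Sigma\cap W'$, and $\rho\ge1$ on it.

Apply the induction hypothesis to $\Sigma'$, the function $\rho-1$, and the sheaf of paths from $a$ to $b$ on $V_i\times_WW'$. We obtain $a\simeq b$ on a neighbourhood $\Omega\subset V_i\times_WW'$ of $\Sigma'$.

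By compactness, $\Sigma\cap Z_i$ has a quasi-compact open neighbourhood $V'\subset V_i$ with $V'\setminus Z_i\subset\Omega$. Then $W'$ and $V'$ form an elementary Nisnevich cover of $W'\cup\operatorname{im}(V')$, which contains $\Sigma\cap W_i$. The sections $a$ and $b$ glue over this open set. After $l$ steps we are done. ∎

The following argument is that of [BK, Corollary 2.6], which follows Ayoub.

**Proposition 3.3.** *The functor $L_{\rm mot}$ preserves $(\mathrm C_r)$.*

*Proof.* Sheafification and filtered colimits preserve the condition. By (F1), it remains to treat $\mathrm{Sing}\,E$ for a sheaf $E$ satisfying $(\mathrm C_r)$.

Let $T$ have relative dimension $m$ at $x$. Put $b=r+\delta(x)-m$ and $W=T^h_x\times\Delta^p$. On $W$, the function $\rho=\delta-\delta(x)$ is nonnegative and bounded. The stalks of $E$ on $W$ are filtered colimits of stalks on étale $T\times\Delta^p$-schemes, so they are $(b-p+\rho)$-connective.

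Given $S^i\to E(W)$ with $-1\le i<b-p$, the sheaf of its extensions to the disc has $\rho$-connective stalks. By Lemma 3.2 it has a global section. Thus $E(W)$ is $(b-p)$-connective, and (F2) finishes the proof. ∎

### 3.3. A moving lemma

Let $S'\subset S$ be a quasi-compact open. Let $X\subset\mathbb A^\nu_{S'}$ be a closed subscheme that is affine, and smooth over $S'$ of pure relative dimension $m\ge1$. Let $U=\operatorname{Spec}O$ be a semilocalisation of $X$ whose closed points lie over the $s_j$. Let $H\subset\mathbb P^\nu_{S'}$ be the hyperplane at infinity.

Call a finitely presented closed subscheme $Z\subset\mathbb P^\nu_{S'}$ *small* if
$$\dim (Z\cap H)_{s_j}\le m-2\quad\text{for all }j,$$
where $\dim\emptyset=-1$.

**Lemma 3.4.** *Let $F$ be a pointed motivic space over $S'$, and let $Z$ be small. If $\sigma\in\pi_iF(X)$ is trivial on $X\setminus Z$, then it is trivial on $U$.*

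The method is that of Quillen and Gabber [CHK]. The condition at infinity is as in [Če], and the treatment of finite fields is due to Panin [Pa].

*Proof.* **Step 1: a relative curve.** Let $e$ be the tautological section of $X_O\to U$. Over each residue field $\kappa$ at a closed point of $U$, we choose forms $f_1,\dots,f_{m-1}$ successively, all vanishing at $e$. We require that, for each $l$:

- $X_\kappa\cap V(f_1,\dots,f_l)$ is smooth of pure dimension $m-l$;
- $(Z\cap H)_\kappa\cap V(f_1,\dots,f_l)$ has dimension at most $m-2-l$.

Each step asks for a smooth hypersurface section through a given rational point, avoiding finitely many closed points of $H$. Such hypersurfaces exist in every sufficiently large degree. For finite $\kappa$, this is Bertini's theorem with Taylor conditions [Po, Theorem 1.2]. For infinite $\kappa$, it is the usual dimension count, since forms of degree at least $2$ vanishing at $e$ generate first-order jets away from $e$. So we may use the same degrees at all closed points of $U$.

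Lift the $f_l$ to forms over $O$ vanishing on $e$, and put $C=X_O\cap V(f_1,\dots,f_{m-1})$. The proper $O$-scheme $Z_O\cap V(f_1,\dots,f_{m-1})$ misses $H$, because its closed fibres do. It is therefore finite. Hence
$$D=(Z_O\cap C)\cup e,$$
defined by the product of the ideals, is finite and finitely presented over $O$.

By the Jacobian criterion, $C$ is smooth of relative dimension one at the closed points of $D$, and hence along $D$. Replace $C$ by a smooth affine neighbourhood of $D$.

**Step 2: an étale coordinate.** Fix a large integer $b$. For each closed point $z\in D$, choose a monic separable polynomial $Q_z\in\kappa(z)[w]$ of degree $b$, with $Q_z(0)=0$ if $z\in e$. When $\kappa(z)$ is finite, we require $Q_z$ to be irreducible if $z\notin e$, and $Q_z/w$ to be irreducible if $z\in e$.

Lift these polynomials to a monic $Q\in\mathcal O(C)[w]$ whose constant term vanishes on $e$. The finite cover $V(Q)\to C$ is étale over $D$, and $e$ lifts to it. Replace $D$ by its preimage, $e$ by its lift, and $C$ by a smooth affine neighbourhood of this preimage.

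For finite $\kappa$, the scheme $D_\kappa$ now has one rational point. Its other points have degree at least $b-1$, and their number is bounded independently of $b$.

Let $D'_\kappa\subset C_\kappa$ be defined by the square of the ideal of $D_\kappa$. For large $b$, it embeds in $\mathbb A^1_\kappa$:

- If $\kappa$ is finite, its local rings have the form $\kappa'[\epsilon]/\epsilon^l$, and $\mathbb A^1_\kappa$ has enough closed points of the required degrees.
- If $\kappa$ is infinite, the algebra generators of $\mathcal O(D'_\kappa)$ form an open subset of an affine space. This subset is nonempty over $\bar\kappa$, so it has a rational point.

Lift these embeddings to a map $h:C\to\mathbb A^1_O$. It is étale along $D$, and $h|_D$ is a closed immersion by Nakayama's lemma. Shrink $C$ around $D$ so that $h$ is étale. Then $D$ is open in $h^{-1}(h(D))$, so after shrinking again we have $h^{-1}(h(D))=D$.

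**Step 3: the homotopy.** The pullback $\sigma_C$ of $\sigma$ along $C\to X$ is trivial on $C\setminus D$. Since $D$ is finite over $O$, its image $h(D)$ is closed in $\mathbb P^1_O$. By Nisnevich excision, $\sigma_C=h^*\sigma'$ for a class $\sigma'\in\pi_iF(\mathbb P^1_O)$ that is trivial off $h(D)$. In particular, $\infty^*\sigma'$ is trivial.

The map $\tau\mapsto[h(e)\tau+1-\tau:\tau]$ is an $\mathbb A^1$-homotopy from $\infty$ to $h(e)$. Therefore $\sigma|_U=h(e)^*\sigma'=\infty^*\sigma'$ is trivial. ∎

### 3.4. Proof of Theorem A(1)

Put $F=L_{\rm mot}E$. It satisfies $(\mathrm C_r)$ by Proposition 3.3. We may assume $r+c\ge0$.

Apply Lemma 3.2 to $S$, the set of generisations of the $s_j$, and $\rho=\delta-c$. We obtain a section of $F$ over a quasi-compact neighbourhood $S'$ of the $s_j$, which we may take to be separated. Use this section as base point. We continue to compute $\delta$ relative to $S$.

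It remains to show that every $\sigma\in\pi_iF(U)$ with $0\le i<r+c$ is trivial. Extend $\sigma$ to an affine $X\in\mathrm{Sm}_{S'}$ of which $U$ is a semilocalisation. Treating open and closed pieces separately, assume that $X$ has pure relative dimension $m$. We may assume $m\ge1$, because $U$ is a retract of a semilocalisation of $X\times\mathbb A^1$. Since $S'$ is separated and $X$ is affine and of finite type over $S'$, finitely many global functions give a closed immersion $X\subset\mathbb A^\nu_{S'}$.

*Every $y\in X$ with $\delta(y)<m+c$ lies in a small subscheme.* Indeed, let $z\in H_{s_j}$ lie in the closure of $y$ in $\mathbb P^\nu_{S'}$. Then $z\ne y$, so Lemma 3.1 gives
$$\operatorname{trdeg}(\kappa(z)/\kappa(s_j))=\delta(z)-\delta(s_j)\le (m+c-2)-c=m-2.$$
The closure of $y$ is a filtered intersection of finitely presented closed subschemes. Since the $H_{s_j}$ are noetherian, one of these subschemes is small.

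Let $\Sigma=\bigcap_{Z\text{ small}}(X\setminus Z)$. This is a filtered intersection of quasi-compact opens, and $\rho=\delta-m-c$ is nonnegative on it. The sheaf of pointed nullhomotopies of $\sigma$ has stalks of connectivity at least
$$r+\delta-m-i-1\ge\rho.$$
By Lemma 3.2, $\sigma$ is trivial near $\Sigma$. By compactness, it is trivial on $X\setminus Z$ for some small $Z$. Now apply Lemma 3.4. ∎

### 3.5. Proof of Theorem A(2)

We first show that $\Omega_{\mathbb G_m}$ preserves $(\mathrm C_r)$ on pointed motivic spaces $F$.

Let $V=T^h_x$, where $T$ has relative dimension $m$. Let $\sigma\in\pi_iF(\mathbb G_{m,V})$ with $i<r+\delta(x)-m$. Let $\Sigma\subset\mathbb G_{m,V}$ be the complement of the zero loci of all monic polynomials with unit constant term. It contains no closed point of the closed fibre, so $\rho=\delta-\delta(x)-1$ is nonnegative on it.

The sheaf of nullhomotopies of $\sigma$ has $\rho$-connective stalks. By Lemma 3.2, $\sigma$ is trivial off a closed subscheme that is finite over $V$. It therefore extends to a class on $\mathbb A^1_V$ that is trivial at $0$. By $\mathbb A^1$-invariance, $\sigma$ is trivial. Since $(\Omega_{\mathbb G_m}F)(V)$ is the fibre of the split map $F(\mathbb G_{m,V})\to F(V)$, the claim follows.

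The group in (2) is
$$\operatorname{colim}_p\ \pi_{i+p}\big(\Omega_{\mathbb G_m}^{j+p}L_{\rm mot}(\Sigma^p\mathbb G_m^{\wedge p}\wedge E)\big)(U).$$
The $p$-th motivic space here satisfies $(\mathrm C_{r+p})$, so (1) applies. ∎

## 4. Proof of Theorem B

The idea is that maps into an elliptic curve are birational and $\mathbb A^1$-invariant, while maps into its degeneration $\mathbb G_m$ can have zeros and poles. We use such a degeneration to build an explicit $\mathbb A^1$-local complex $G^\bullet$ and a map $\mathbb Z[Y]\to G^\bullet$. This map detects a class in degree $-d$.

By (F1), we may assume that $S=\operatorname{Spec}O$ is strictly henselian, with closed point $s$ and residue field $k$. Indeed, a smooth scheme $Y$ over the strict henselisation descends to an affine étale neighbourhood. So $Y$ is open and closed in the base change of a smooth scheme over the original base, and $\mathbb Z[Y]$ is a direct summand of the corresponding free sheaf.

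**Lemma 4.1.** *Let $\kappa$ be a field over $S$. Let $M$ be an $\mathbb A^1$-invariant abelian presheaf on $\mathrm{Sm}_\kappa$ that takes finite disjoint unions to products and inverts dense open immersions. Then $T\mapsto M(T_\kappa)$ is a strictly $\mathbb A^1$-invariant sheaf on $\mathrm{Sm}_S$.*

*Proof.* Consider a Nisnevich square $(V_0\subset V,\ V'\to V)$ over $\kappa$, with $V$ connected. If $V_0$ is empty, then $V'=V$. Otherwise both open immersions in the square are dense. In either case, $M$ takes the square to a homotopy cartesian square of complexes. By (F3), $T\mapsto M(T_\kappa)$ is a sheaf with no higher cohomology. ∎

### 4.1. Cycles on the base

Choose a system of parameters $x_1,\dots,x_d$ of $O$. Let $Z$ be a reduced irreducible component of $\operatorname{Spec}\widehat O$ of dimension $d$. It is excellent, and we identify its closed point with $s$.

For $I\subset[d]=\{1,\dots,d\}$, let $P_I$ be the set of generic points of $V(x_i:i\in I)\subset Z$. This closed subset has pure dimension $d-|I|$. Put $P=\bigcup_IP_I$, and note that $P_{[d]}=\{s\}$.

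Intersecting successively with the divisors of the $x_i$ for $i\in I$ gives a cycle $z_I=\big(\prod_{i\in I}\operatorname{div}x_i\big)\cdot[Z]$, a combination of the points of $P_I$. These operations commute on such cycles: by the associativity formula, both orders compute the multiplicity of $(x_i,x_j)$ in a two-dimensional local domain. We have $z_{[d]}=\mu[s]$ with $\mu>0$.

Fix a prime $\ell\nmid\mu$ that is invertible in $k$. Put $\Lambda=\mathbb Z/\ell$, and identify it with the group of $\ell$-th roots of unity. Cohomology with coefficients in $\Lambda$ is étale. All other cohomology is Nisnevich.

Let $\mathcal C_I=\bigoplus_{t\in P_I}t_*\Lambda$, a sheaf on $Z_{\text{ét}}$. Its sections over an étale $Z'\to Z$ are the cycles mod $\ell$ whose generic points lie over $P_I$. For $i\notin I$, intersection with $\operatorname{div}x_i$ is compatible with étale pullback and defines a map $\mathcal C_I\to\mathcal C_{I\cup\{i\}}$. We obtain a commutative cube of sheaves with compatible sections $z_I:\Lambda\to\mathcal C_I$.

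Put $q=x_1+\dots+x_d$. If $I\ne[d]$, then $q$ and the $x_i$ with $i\in I$ form part of a system of parameters. Hence **$q$ vanishes at no point of $P\setminus\{s\}$.**

### 4.2. Two curves

The Weierstrass cubic $v^2+uv=u^3+q$ has discriminant $-q(1+432q)$. Its smooth locus $N_0$ is a commutative group scheme over $S$. It is an elliptic curve where $q\ne0$, and its closed fibre is $\mathbb G_m$.

Since $N_0[\ell]$ is étale over $S$, the $\ell$-th roots of unity in the closed fibre lift to a constant subgroup $\Lambda\subset N_0$. Put $N=N_0/\Lambda$, and let $\alpha\in H^1(N,\Lambda)$ be the class of the torsor $N_0\to N$. Then $N$ is smooth, and it is an elliptic curve where $q\neq0$. Its closed fibre is $\mathbb G_m$, and there $\alpha$ is the Kummer class of the coordinate.

Let $A$ be any elliptic curve over $S$. By proper base change, we can choose $\beta\in H^1(A,\Lambda)$ that is nonzero on $A_s$. Define
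$$B=N\times_SA,\qquad Y=B[1/x_1\cdots x_d].$$
We prove Theorem B for this $Y$.

Put $\mathcal B_I=\mathbb Z[B]/\mathbb Z[B\setminus V(x_i:i\in I)]$. These sheaves form a cube. Let $\mathcal B^\bullet$ be its total complex, with $\mathcal B^p=\bigoplus_{|I|=p}\mathcal B_I$.

On a henselian local $T$, the stalk of $\mathcal B_I$ is $\mathbb Z[B(T)]$ if all $x_i$ with $i\in I$ are nonunits on $T$, and it is zero otherwise. Hence
$$\mathbb Z[Y]\longrightarrow\mathcal B^\bullet\quad\text{is a quasi-isomorphism.}\tag{1}$$

### 4.3. Cospecialisation

For each $t\in P$, fix an algebraic closure of $\kappa(t)$. It defines a geometric point $\bar t$ and a strict localisation $Z_{(\bar t)}$. Let $\mathcal P$ be the category with objects $\bar t$ and with the usual specialisations as morphisms:
$$\operatorname{Hom}(\bar t,\bar t')=\operatorname{Hom}_Z(\bar t,Z_{(\bar t')})=\operatorname{Hom}_Z(Z_{(\bar t)},Z_{(\bar t')}).$$
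The group $\operatorname{Aut}(\bar t)$ is the absolute Galois group of $\kappa(t)$. The only morphism out of $\bar s$ is the identity.

Let $R$ be a normal domain over $O$ with algebraically closed fraction field $\Omega$. The inclusion $j$ of the generic point satisfies $Rj_*\Lambda=\Lambda$. Smooth base change therefore gives
$$H^*(T',\Lambda)\cong H^*(T'_\Omega,\Lambda)\qquad\text{for every smooth }R\text{-scheme }T'.\tag{2}$$

For $\sigma:\bar t\to\bar t'$, let $R_\sigma$ be the integral closure in $\kappa(\bar t)$ of the image of $\mathcal O(Z_{(\bar t')})$. It is a normal local domain with fraction field $\kappa(\bar t)$, and its residue field is canonically $\kappa(\bar t')$. For $T\in\mathrm{Sm}_S$, we obtain a ring homomorphism
$$\mathrm{sp}_\sigma:H^*(T_{\bar t},\Lambda)\cong H^*(T_{R_\sigma},\Lambda)\longrightarrow H^*(T_{\bar t'},\Lambda).$$
It is natural in $T$, and it preserves restrictions of classes defined on $T$. It is also functorial in $\sigma$, because $R_{\sigma'\sigma}\subset R_\sigma$ and the residue map of $R_\sigma$ takes $R_{\sigma'\sigma}$ into $R_{\sigma'}$.

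Let $(J,\gamma)$ be $(N,\alpha)$ or $(A,\beta)$, and suppose that $J_{\bar t}$ is an elliptic curve. For $V$ smooth over $\bar t$, define
$$W^J(V)\subset H^1(V,\Lambda)$$
as the $H^0(V,\Lambda)$-submodule generated by the classes $\phi^*\gamma$, for all $\bar t$-morphisms $\phi:V\to J_{\bar t}$.

Rational maps from smooth varieties to elliptic curves are morphisms, and $H^1$ injects under restriction to a dense open. So $W^J$ inverts dense open immersions. It is also $\mathbb A^1$-invariant, because maps from $\mathbb A^1$ to an elliptic curve are constant.

**Lemma 4.2.** *If $\sigma:\bar t\to\bar t'$ and $J_{\bar t'}$ is an elliptic curve, then $\mathrm{sp}_\sigma W^J(T_{\bar t})\subset W^J(T_{\bar t'})$.*

*Proof.* By Chevalley's extension theorem, there is a valuation ring $\mathcal V$ of $\kappa(\bar t)$ that dominates $R_\sigma$ and has residue field $\kappa(\bar t')$. The scheme $J_{\mathcal V}$ is proper over $\mathcal V$.

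Let $\xi$ be a generic point of the closed fibre of $T_{\mathcal V}$. Its local ring is essentially étale over a Gauss extension of $\mathcal V$, so it is a valuation ring [St, Tag 0ASJ]. Its fraction field is the function field of a component $V_0$ of $T_{\bar t}$.

Let $w\in W^J(T_{\bar t})$, and write $w|_{V_0}=\sum n_i\phi_i^*\gamma$. By properness, the $\phi_i$ extend to a neighbourhood $T'\subset T_{\mathcal V}$ of $\xi$ whose generic fibre lies in $V_0$. By (2), the extension of $w$ to $T_{\mathcal V}$ agrees on $T'$ with $\sum n_i\phi_i^*\gamma$.

Thus $\mathrm{sp}_\sigma(w)$ belongs to $W^J$ near every generic point of $T_{\bar t'}$. Restriction to a dense open is bijective on $W^J$ and injective on $H^1$, so the lemma follows. ∎

### 4.4. An $\mathbb A^1$-local complex

Let $\mathcal H^2$ be the Nisnevich sheaf on $\mathrm{Sm}_k$ associated with $H^2(-,\Lambda)$. It is strictly $\mathbb A^1$-invariant by Bloch–Ogus theory [CHK, Ro].

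For $T\in\mathrm{Sm}_S$, define a covariant functor $M_T$ from $\mathcal P$ to $\Lambda$-modules by
$$M_T(\bar t)=W^N(T_{\bar t})\otimes_{H^0(T_{\bar t},\Lambda)}W^A(T_{\bar t})\quad(t\ne s),\qquad M_T(\bar s)=\mathcal H^2(T_s).$$
Between objects other than $\bar s$, the transition maps are $\mathrm{sp}_\sigma\otimes\mathrm{sp}_\sigma$. These are well defined by Lemma 4.2. The transition maps to $\bar s$ are
$$w\otimes w'\longmapsto \mathrm{sp}_\sigma(w)\cup\mathrm{sp}_\sigma(w').$$
Here we use $H^2(T_{\bar s},\Lambda)=H^2(T_s,\Lambda)$, which holds because $k$ is separably closed.

Let $\mathcal C_I^\vee$ be the covariant functor $\bar t'\mapsto\operatorname{Hom}((\mathcal C_I)_{\bar t'},\Lambda)$ on $\mathcal P$. Define
$$G_I(T)=\operatorname{Nat}_{\mathcal P}(\mathcal C_I^\vee,M_T).$$
The $G_I$ form a commutative cube of presheaves on $\mathrm{Sm}_S$. Let $G^\bullet$ be its total complex, in degrees $0,\dots,d$.

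The stalk $(t_*\Lambda)_{\bar t'}$ is the module of functions on the finite set
$$Z_{(\bar t')}\times_Zt=\operatorname{Hom}(\bar t,\bar t')/\operatorname{Aut}(\bar t).$$
Consequently, by Yoneda's lemma,
$$\mathcal C_I^\vee=\bigoplus_{t\in P_I}\Lambda[\operatorname{Hom}(\bar t,-)/\operatorname{Aut}(\bar t)],\qquad G_I(T)=\bigoplus_{t\in P_I}M_T(\bar t)^{\operatorname{Aut}(\bar t)}.\tag{3}$$

Let $X$ be the henselisation of $\mathbb A^2_S$ at the generic point of its closed fibre. Its closed fibre is $\operatorname{Spec}L$, where $L=k(y,z)$.

**Proposition 4.3.**

(a) *Each $G_I$ is a strictly $\mathbb A^1$-invariant sheaf. Hence $G^\bullet$ is $\mathbb A^1$-local.*

(b) *There is a map of complexes $\mathcal B^\bullet\to G^\bullet$ that in degree $d$ sends $\phi\in B(T)$ to $\mu\,\phi_s^*(\alpha\cup\beta)\in\mathcal H^2(T_s)$.*

(c) *The inclusion $G^d[-d]\to G^\bullet$ induces an isomorphism $H^2(L,\Lambda)=G^d(X)\cong H^d(X,G^\bullet)$.*

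*Proof.* (a) For $I\neq[d]$, apply Lemma 4.1 to each summand in (3). For $I=[d]$, we have $G_I(T)=\mathcal H^2(T_s)$. Direct image along a closed immersion is exact, so $H^*(T,G_I)=H^*(T_s,\mathcal H^2)$.

(b) The elements $\alpha\otimes\beta\in M_B(\bar t)$ and $\alpha\cup\beta\in M_B(\bar s)$ define a natural transformation from the constant functor $\Lambda$ to $M_B$. Compose it with $z_I^\vee:\mathcal C_I^\vee\to\Lambda$. This gives compatible elements of the groups $G_I(B)$, that is, compatible maps $\mathbb Z[B]\to G_I$. By (3), $G_I$ vanishes on schemes over $S\setminus V(x_i:i\in I)$, so these maps factor through $\mathcal B_I$. The formula in degree $d$ follows from $z_{[d]}=\mu[s]$.

(c) Since $X$ is henselian, it suffices to show that $G^{d-1}(X)\to G^d(X)$ is zero. The scheme $X$ is a limit of smooth schemes $T$ with $T_s$ open in $\mathbb A^2_k$. Every map $T_{\bar s}\to A_{\bar s}$ is constant, so $W^A(T_{\bar s})=0$.

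By Lemma 4.2 for $A$, all transition maps $M_T(\bar t)\to M_T(\bar s)$ with $t\ne s$ therefore vanish. By (3), the image of $G^{d-1}(T)\to G^d(T)$ lies in the sum of their images. ∎

### 4.5. The nonzero class

Write $\partial=\{0,1\}\times X\subset\mathbb A^1_X$. For every $\mathbb A^1$-local complex or sheaf of spectra $\mathcal F$, there is a natural isomorphism
$$H^{p+1}(\mathbb A^1_X,\partial;\mathcal F)\cong H^p(X,\mathcal F).\tag{4}$$
It takes the boundary of a pair of classes on $\partial$ to their difference.

**Proposition 4.4.** *The map $H^1(\mathbb A^1_X,\partial;\mathcal B^d)\to H^1(\mathbb A^1_X,\partial;G^d)\cong H^2(L,\Lambda)$ is nonzero.*

*Proof.* Identify $k(A_s)$ with a separable quadratic extension of $k(y)$, with involution $\iota$. Choose $g\in k(A_s)\setminus k(y)$, and put
$$L'=k(A_s)(z),\qquad a=(1-z+g)^{-1}\in L'\setminus L.$$
Let $\tau$ be the coordinate on $\mathbb A^1_L$, and let $\mathfrak a\in\mathbb A^1_L$ be the closed point defined by $a$. It has residue field $L'$ and does not lie on $\partial$. Let $R$ be the henselian local ring of $\mathbb A^1_L$ at $\mathfrak a$, and let $K$ be its fraction field. Then $L'\subset R$, and $\tau-a$ is a uniformiser of $R$. We write $(f)$ for the Kummer class of $f$.

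On $\mathbb A^1_X$, both $\mathcal B^d$ and $G^d$ are supported on the curve $\mathbb A^1_L$. For a sheaf $\mathcal F$ on that curve,
$$H^1_{\mathfrak a}(\mathcal F)=\operatorname{coker}(\mathcal F(R)\to\mathcal F(K)).$$
For the restriction of $\mathcal B^d$, the group $\mathcal F(K)$ is $\mathbb Z[B(\widetilde R)]$, where $\widetilde R$ is a henselian local $O$-algebra with residue field $K$.

The element $\tau-a\in\mathbb G_m(K)$ and the generic point of $A_s$ define a point of $B(K)$. Since $B$ is smooth, it lifts to $B(\widetilde R)$. We obtain a class $\theta\in H^1_{\mathfrak a}(\mathcal B^d)$. Its image in
$$H^1_{\mathfrak a}(G^d)=H^2(K,\Lambda)/H^2(R,\Lambda)$$
is $\mu\,(\tau-a)\cup\beta$. Since $\mathfrak a$ misses $\partial$, the class $\theta$ maps to $H^1(\mathbb A^1_X,\partial;\mathcal B^d)$. We compute its image in $H^2(L,\Lambda)$.

Consider
$$w=\operatorname{cor}_{L'/L}\big((\tau-a)\cup\beta\big)\in H^2(\mathbb A^1_L\setminus\mathfrak a,\Lambda).$$
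Over $K$, it equals $(\tau-a)\cup\beta+(\tau-\iota a)\cup\iota\beta$, and the second term comes from $R$. So the image of $\theta$ in $H^1_{\mathfrak a}(G^d)$ is the boundary of $\mu w$. By naturality of boundary maps and (4), its image in $H^2(L,\Lambda)$ is, up to sign,
$$\mu\,(w(1)-w(0))=\mu\operatorname{cor}_{L'/L}\big((1-a^{-1})\cup\beta\big)=\mu\operatorname{cor}_{L'/L}\big((z-g)\cup\beta\big).$$
Over $L'=k(A_s)(z)$, this class becomes
$$\mu\big((z-g)\cup\beta+(z-\iota g)\cup\iota\beta\big).$$
Since $\iota g\neq g$, its residue at $z=g$ is $\pm\mu\beta\in H^1(k(A_s),\Lambda)$. This is nonzero, because $\ell\nmid\mu$ and $H^1(A_s,\Lambda)$ injects into $H^1(k(A_s),\Lambda)$. ∎

*Proof of Theorem B.* The inclusions of the top terms $\mathcal B^d[-d]\to\mathcal B^\bullet$ and $G^d[-d]\to G^\bullet$ are compatible. So (1), (4) and Propositions 4.3 and 4.4 show that the map
$$H^{d+1}(\mathbb A^1_X,\partial;\mathbb Z[Y])\longrightarrow H^{d+1}(\mathbb A^1_X,\partial;G^\bullet)\tag{5}$$
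is nonzero.

Since $G^\bullet$ is $\mathbb A^1$-local, (5) factors through
$$H^{d+1}(\mathbb A^1_X,\partial;L_{\rm mot}\mathbb Z[Y])\cong\pi_{-d}\big((L_{\rm mot}\mathbb Z[Y])(X)\big).$$
This group is therefore nonzero. It is a Nisnevich stalk of $\pi_{-d}L_{\rm mot}\mathbb Z[Y]$, which proves part 1.

For a pointed space $E$, put $\Phi(E)=\operatorname{fib}(E(\mathbb A^1_X)\to E(\partial))$. If $E$ is motivic, then $\Phi(E)\simeq\Omega E(X)$. Let $n>d$. The space $\Omega^\infty(G^\bullet[n])$ is motivic, so we have a factorisation
$$K(\mathbb Z[Y],n)\to L_{\rm mot}K(\mathbb Z[Y],n)\to\Omega^\infty(G^\bullet[n]).$$
Applying $\pi_{n-d-1}\Phi$ to the composite gives the nonzero map (5). The middle term becomes $\pi_{n-d}\big((L_{\rm mot}K(\mathbb Z[Y],n))(X)\big)$, which is therefore nontrivial. This proves part 2. ∎

## 5. Proof of Corollary C

Theorem A and (F1) give $c\ge\max(n-\dim S,1)$.

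For the reverse inequality, choose $s\in S$ whose local ring has dimension $h=\min(\dim S,n-1)$. If $h\ge1$, Theorem B gives an $n$-connective space $E$ with $\pi_{n-h}L_{\rm mot}E$ nontrivial.

If $h=0$, take $E=K(\mathbb Z,n)$. It maps to $K(s_*\mathbb Z,n)$, which is motivic by Lemma 4.1 (whose proof works over any base). This map is nonzero on $\pi_n$, so $\pi_nL_{\rm mot}E$ is nontrivial.

In both cases, $c\le n-h=\max(n-\dim S,1)$.

For sheaves of spectra, the upper bound on the loss follows from Theorem A and the formula
$$\pi_iL_{\rm mot}E=\operatorname{colim}_p\pi_{i+p}L_{\rm mot}\Omega^\infty\Sigma^pE.$$
Theorem B(1) shows that this bound is attained. ∎
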